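# Spin-wave instabilities of all orders in equatorial and other precessing states of ferromagnets: The generalized Suhl threshold in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a 2-D uniaxial ferromagnet pumped by a rotating transverse field, described by the Landau–Lifshitz equation with Gilbert damping and a demagnetization field. The known generalized Suhl criterion for its uniformly precessing states (P-modes) rests on averaging and contains two resonances. We derive an exact criterion containing all resonances $\omega_q=n\omega/2$ and express its couplings through two explicit integrals. The error is proved to vanish at high order for every cone angle and propagation direction. For the equatorial state it is bounded explicitly, with no small parameter. We then find the pump amplitude that stabilizes a P-mode against all spin waves. For the equatorial state it is given, with controlled error, by an equation in complete elliptic integrals which does not involve the orientation of the anisotropy axis. At cone angle $\theta$ it diverges as $\omega\sin\theta\,\ln(1/\alpha)/\ln\ln(1/\alpha)$ when the damping $\alpha$ tends to zero. Stability above the threshold and instability below it hold for the nonlinear equation.

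## 1. Introduction

Precession of the magnetization at large angles underlies microwave-assisted switching, spin pumping and nano-oscillators. Its main limitation is the demagnetization field, which couples the uniform motion to spin waves and can amplify them parametrically.

Near equilibrium this process was explained by Suhl [1], and its nonlinear stage by the S-theory [2]. Far from equilibrium, Bertotti, Mayergoyz and Serpico found exact uniformly precessing solutions, the P-modes [3]. They reduced the spin-wave stability of these solutions to a period map and studied the lowest instability tongues [4,5]. Kosaka, Nakamura, Murugesh and Lakshmanan [6] singled out the equatorial P-modes. By keeping one oscillating term at a time they obtained a generalized Suhl criterion,
$$(\omega_q-n\omega/2)^2+\eta_q^2\le|\rho|^2,\qquad n=1,2.$$

Higher resonances have since attracted attention in other geometries. Bauer et al. [7] identified a resonance at $3\omega/2$ in Permalloy films, using a numerical solution of an approximate Mathieu equation. For parallel pumping about equilibrium, Giesen et al. [8] obtained the first three thresholds perturbatively in the drive, and the widths of higher tongues perturbatively in the dipolar coupling.

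These works leave a basic question open. The exchange spectrum is unbounded, so an extended film contains resonant spin waves of arbitrarily high order, and a P-mode is stable only if damping overcomes all of them. To our knowledge, neither the strength of these resonances for P-modes nor the pump amplitude that suppresses them has been determined analytically.

In this article we determine both, with error bounds, for the model of [6]. The criterion of all orders is equation (13), with the couplings (22) and (27). The threshold is given by (36) and (37) for the equatorial state, and by (39) for an arbitrary cone angle.

Our strategy is to extract the damping by an exact substitution and to continue the mode equations to complex time. The tools have a long history.

- Exponentially small gaps were related to complex turning points by Dykhne [9]. For Mathieu's and Hill's equations see also [10].
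- Geometric corrections to such exponentials are due to Berry and to Joye, Kunz and Pfister [11].
- Solutions that decay at imaginary infinity were used for Mathieu's equation by Zamolodchikov and by Fioravanti and Gregori [12].

The present problem requires estimates for a damped matrix system that are uniform in the wave vector, including the limit in which the turning points recede to infinity. We prove them directly.

Section 2 specifies the model, and Section 3 describes the P-modes and their perturbations. Section 4 derives the criterion, and Section 5 the thresholds. Section 6 summarizes the results and their limits.

## 2. Model and LL equation

The unit spin field $\hat{\mathbf m}(\mathbf r,t)$, $\mathbf r\in\mathbb R^2$, obeys the Landau–Lifshitz (LL) equation
$$\dot{\hat{\mathbf m}}-\alpha\,\hat{\mathbf m}\times\dot{\hat{\mathbf m}}=-\hat{\mathbf m}\times\mathbf F,\qquad \mathbf F=D\nabla^2\hat{\mathbf m}+\mathbf B_a+\kappa m_\parallel\hat e_\parallel+\mathbf H_m,\tag{1}$$
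$$\mathbf B_a=h_{a\perp}(\hat e_1\cos\omega t+\hat e_2\sin\omega t)+h_{a\parallel}\hat e_\parallel ,\tag{2}$$
with $D,\alpha,\omega>0$. For a uniform state $\hat{\mathbf m}_o$ with a localized disturbance $\delta\mathbf m$, the demagnetization field is
$$\mathbf H_m=-N_\perp\mathbf m_{o\perp}-N_\parallel\mathbf m_{o\parallel}+\delta\mathbf H_m,\qquad (\delta\mathbf H_m)_{\mathbf q}=-\mu\,\hat{\mathbf q}\,(\hat{\mathbf q}\cdot\delta\mathbf m_{\mathbf q}).\tag{3}$$
Here $\mu>0$ is arbitrary. In the units of [6], $\mu=4\pi$.

Let $\theta_q,\phi_q$ be the polar angles of $\hat{\mathbf q}$ about $\hat e_\parallel$, and put
$$s=\sin\theta_q,\qquad c=\cos\theta_q,\qquad T=2\pi/\omega .$$
The anisotropy axis may have any orientation relative to the film, whose plane always contains a direction with $c=0$. Our stability proofs cover every $\theta_q$, and our instability thresholds use only $c=0$. The thresholds therefore hold for every orientation.

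## 3. Fixed points (P-modes) and their perturbations

### 3.1 Equatorial and related fixed points

A P-mode has constant polar angle $\theta\in(0,\pi)$ and azimuth $\omega t+\phi$. Write (1) as
$$\alpha\dot{\hat{\mathbf m}}+\hat{\mathbf m}\times\dot{\hat{\mathbf m}}=\mathbf F-(\mathbf F\cdot\hat{\mathbf m})\hat{\mathbf m},$$
and insert $\dot{\hat{\mathbf m}}_o=\omega\sin\theta\,\hat e_\phi$. With $\nu=h_{a\perp}\cos\phi/\sin\theta$ and $\kappa_{eff}=\kappa+N_\perp-N_\parallel$, this gives $h_{a\perp}\sin\phi=-\alpha\omega\sin\theta$ and
$$h_{a\perp}=\sin\theta\sqrt{\nu^2+\alpha^2\omega^2},\qquad h_{a\parallel}-\omega=(\nu-\kappa_{eff})\cos\theta .\tag{4}$$
Thus $(\theta,\nu)$ label the P-modes, as in [3]. One also finds $\mathbf F\cdot\hat{\mathbf m}_o=\nu+\omega\cos\theta-N_\perp$.

For $h_{a\parallel}=\omega$ there are two families:

- the equatorial points $P_1,P_2$, with $\theta=\pi/2$ and $\nu=\mp\sqrt{h_{a\perp}^2-\alpha^2\omega^2}$;
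- the related points $P_3,P_4$, with $\nu=\kappa_{eff}$.

The relation $\tan\phi=-\alpha\omega/\kappa_{eff}$ and the limit $h_{a\perp}^2\le\kappa_{eff}^2+\alpha^2\omega^2$ given in [6] apply only to $P_3,P_4$. The equatorial points exist for all $h_{a\perp}\ge\alpha\omega$.

### 3.2 Mode equations

Let $\mathbf X$ contain the components of $\delta\mathbf m_{\mathbf q}$ along $\hat e_\theta,\hat e_\phi$, and let $\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The tangential part of $\delta\dot{\mathbf m}_{\mathbf q}$ is $\dot{\mathbf X}+\omega\cos\theta\,\mathsf J\mathbf X$. Linearization therefore gives (compare [4])
$$(\alpha+\mathsf J)\dot{\mathbf X}=-(\mathsf H+\alpha\omega\cos\theta\,\mathsf J)\mathbf X,\tag{5}$$
$$\mathsf H=\begin{pmatrix}a&0\\0&\lambda\end{pmatrix}+\mu\,\mathbf w\mathbf w^T,\qquad \mathbf w=\begin{pmatrix}s\cos\theta\cos\tau-c\sin\theta\\-s\sin\tau\end{pmatrix},\tag{6}$$
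where
$$\tau=\omega t+\phi-\phi_q,\qquad \lambda=\lambda_0+Dq^2,\qquad \lambda_0=\nu-N_\perp,\qquad a=\lambda-\kappa\sin^2\theta .$$
At a given cone angle, the pump amplitude enters only through the lower end $\lambda_0$ of the range of $\lambda$.

Homogeneous perturbations obey (5) with $(\mu,\lambda,\kappa)$ replaced by $(0,\nu,\kappa_{eff})$. They decay exactly when
$$\nu(\nu-\kappa_{eff}\sin^2\theta)+\alpha^2\omega^2\cos^2\theta>0,\qquad 2\nu-\kappa_{eff}\sin^2\theta+2\omega\cos\theta>0.\tag{7}$$
On the equator this means $\nu>\max(0,\kappa_{eff})$. From now on, stability refers to localized perturbations.

Let $\mathsf H^\circ$ be the traceless part of $\mathsf H$, and define
$$\gamma=\frac{\alpha}{1+\alpha^2}\Big(\tfrac12\mathrm{tr}\,\mathsf H+\omega\cos\theta\Big),\qquad \mathbf X=e^{-\int\gamma\,dt}\,e^{\frac12(\arctan\alpha)\mathsf J}\,\mathbf Y .$$
Since $\mathsf J$ anticommutes with $\mathsf H^\circ$, equation (5) becomes exactly
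$$\dot{\mathbf Y}=\mathsf J(\mathsf H+\mathsf H_1)\mathbf Y,\qquad \mathsf H_1=-\alpha\gamma-\big[1-(1+\alpha^2)^{-1/2}\big]\mathsf H^\circ .\tag{8}$$
This system is Hamiltonian, and $\mathsf H_1$ is of second order in $\alpha$. The mean of $\gamma$ is the damping rate
$$\eta_q=\frac{\alpha}{1+\alpha^2}\Big[\lambda+\omega\cos\theta-\frac\kappa2\sin^2\theta+\frac\mu2c^2\sin^2\theta+\frac\mu4s^2(1+\cos^2\theta)\Big].\tag{9}$$
If $2\Delta$ is the trace of the period map of (8), the spin wave has the growth rate
$$\sigma_q=T^{-1}\operatorname{arcosh}\max(1,|\Delta|)-\eta_q .\tag{10}$$

### 3.3 Nonlinear stability

Introduce the stereographic variable [13] centred on the P-mode,
$$\psi=\frac{\hat{\mathbf m}\cdot(\hat e_\theta+i\hat e_\phi)}{1+\hat{\mathbf m}\cdot\hat{\mathbf m}_o}.$$
Equation (1) takes the form
$$(\alpha+i)\dot\psi=D\nabla^2\psi-\frac{2D\psi^*(\nabla\psi)^2}{1+|\psi|^2}+\mathcal G(t,\psi).$$
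The term $\mathcal G$ is $T$-periodic and vanishes at $\psi=0$. It is built from smooth functions of $\psi$ and the bounded multiplier (3).

The last two terms form a smooth map from the Sobolev space $H^3(\mathbb R^2)$ to $H^2$. The semigroup generated by $D\nabla^2/(\alpha+i)$ maps $H^2$ to $H^3$ with norm $O(t^{-1/2})$ for $t\le T$. By Duhamel's formula, the nonlinear period map is therefore smooth near $0$ in $H^3$.

Its derivative at $0$ multiplies each Fourier component by the period map of (5). That matrix is continuous in $(|\mathbf q|,\hat{\mathbf q})\in[0,\infty)\times S^1$ and tends to zero as $q\to\infty$. The derivative thus has spectral radius $\max e^{\sigma_qT}$.

If this radius is less than 1, an iterate of the map is a contraction near $0$. If it exceeds 1, we use Theorem 5.1.5 of [14]: when a map of a Banach space equals $\mathsf M\psi+O(\|\psi\|^2)$ and $\mathsf M$ has spectral radius greater than 1, some orbits starting arbitrarily near $0$ leave a fixed ball. Hence:

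*If $\sigma_q<0$ for all $\lambda\ge\lambda_0$ and all directions in the film, the P-mode is an exponentially stable solution of (1) in $H^3$. If some $\sigma_q>0$, it is nonlinearly unstable.*

## 4. Period map and Suhl's instability of all orders

### 4.1 Exact form of the criterion

Let $\Sigma=\mathrm{diag}(1,-1)$. If $\mathbf Y(\tau)$ solves (8), so does $\Sigma\mathbf Y(-\tau)$. If $\mathsf U$ propagates (8) from $\tau=0$ to $\tau=\pi$, the period map is consequently $\Sigma\mathsf U^{-1}\Sigma\mathsf U$, and
$$\Delta=U_{11}U_{22}+U_{12}U_{21}.$$

Take a complex solution $\mathbf Y=(u,v)^T$ whose conserved Wronskian $\mathcal N=\mathrm{Im}(uv^*)$ is positive. With subscripts denoting values of $\tau$, define
$$\sinh\beta_+=-\frac{\mathrm{Re}(u_0v_0^*)}{\mathcal N},\qquad \sinh\beta_-=\frac{\mathrm{Re}(u_\pi v_\pi^*)}{\mathcal N},\qquad \omega_qT=\arg\frac{u_\pi v_\pi}{u_0v_0}.\tag{11}$$
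Then
$$\mathcal N\mathsf U=\mathrm{Im}\begin{pmatrix}u_\pi v_0^*&-u_\pi u_0^*\\ v_\pi v_0^*&-v_\pi u_0^*\end{pmatrix},$$
which gives $\mathcal N^2\Delta=\mathrm{Re}(u_\pi v_\pi u_0^*v_0^*)-\mathrm{Re}(u_\pi v_\pi^*)\,\mathrm{Re}(u_0v_0^*)$. Since $|uv|=\mathcal N\cosh\beta_\pm$ at the two ends,
$$\Delta=\cosh\beta_+\cosh\beta_-\cos\omega_qT+\sinh\beta_+\sinh\beta_- .\tag{12}$$
Comparing $(-1)^n\Delta$ with $\cosh\eta_qT$, we obtain the criterion.

*A spin wave with $\eta_q\ge0$ grows exponentially if and only if, for some integer $n$,*
$$\cosh\beta_+\cosh\beta_-\,\sin^2\!\Big[\frac T2\Big(\omega_q-\frac{n\omega}2\Big)\Big]+\sinh^2\frac{\eta_qT}2<\sinh^2\frac{\rho_nT}2,\qquad \rho_n=\frac{|\beta_++(-1)^n\beta_-|}{T}.\tag{13}$$

For small arguments this has Suhl's form, $(\omega_q-n\omega/2)^2+\eta_q^2<\rho_n^2$. Equation (12) also implies
$$\sigma_q\le\frac{|\beta_+|+|\beta_-|}{T}-\eta_q\ \text{ always},\qquad \sigma_q=\rho_n-\eta_q\ \text{ if }\ \omega_q=\frac{n\omega}2 .\tag{14}$$

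The substance of the problem is to find a solution for which $\beta_\pm$ can be calculated. We shall construct a solution $\mathbf Y^0$ of (8) with $\mathsf H_1$ omitted, and choose $\mathbf Y=\mathbf Y^0$ at $\tau=\pi/2$.

The effect of $\mathsf H_1$ is then controlled as follows. The flow of (8) acts on $u/v$ by real Möbius maps, which are isometries of the hyperbolic upper half-plane. By (11), $\beta_\pm$ are signed distances of $u/v$ from the imaginary axis. The term $\mathsf H_1$ adds $-\mathbf Y^T\mathsf H_1\mathbf Y/v^2$ to the velocity of $u/v$, a vector of hyperbolic length at most $\|\mathsf H_1\||\mathbf Y|^2/\mathcal N$. The orbit of $\mathbf Y^0$ thus solves the full equation up to a defect of this size, and isometries do not amplify errors. Therefore
$$|\beta_\pm-\beta_\pm^0|\le d_\pm\equiv\mathcal N^{-1}\!\int\|\mathsf H_1\|\,|\mathbf Y^0|^2dt,\tag{15}$$
where the integrals extend over $0\le\tau\le\pi/2$ and $\pi/2\le\tau\le\pi$ respectively.

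### 4.2 Continuation to complex time

Assume $\lambda>\max(0,\kappa)$ and $s>0$. Bounds on $\sigma_q$ for $s=0$ follow by continuity. We have $\det\mathsf H=Q(\cos\tau)$, where
$$Q(z)=Q_0-2\mu\lambda cs\sin\theta\cos\theta\,z-b^2z^2,\tag{16}$$
$$Q_0=a\lambda+\mu(\lambda c^2\sin^2\theta+as^2),\qquad b=s\sin\theta\sqrt{\mu(\lambda-\kappa)} .$$
Since $Q>0$ on $[-1,1]$, its roots have the form $z_\pm=\pm\cosh x_\pm$ with $x_\pm>0$.

Put $\Omega=\sqrt{Q(\cos\tau)}$, $p=H_{22}$ and $r=H_{12}/p$. The cosine maps the half-strip $0<\mathrm{Re}\,\tau<\pi$, $\mathrm{Im}\,\tau>0$ onto the lower half-plane. Hence $p$ and $\Omega$ are analytic and nonzero there. Substitute
$$u=\sqrt{p/\Omega}\,(A+B),\qquad v+ru=-i\sqrt{\Omega/p}\,(A-B).\tag{17}$$
With a prime denoting $d/d\tau$, the equation $\omega\mathbf Y'=\mathsf{JH}\mathbf Y$ becomes
$$A'=i\Theta'A-(f-ig)B,\qquad B'=-i\Theta'B-(f+ig)A,\tag{18}$$
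$$f=\frac12\Big(\ln\frac p\Omega\Big)',\qquad g=\frac{pr'}{2\Omega},\qquad \Theta=\int_{\pi/2}^\tau\Big(\frac\Omega\omega+g\Big)d\tau .$$
For real $\tau$, $\mathcal N=|A|^2-|B|^2$.

In the variable $Z=e^{-i\tau}$ we have $\Omega=\tfrac i2bZ+O(1)$, and $f,g$ are holomorphic at $Z=\infty$. Thus (18), written as a system in $Z$, has a coefficient matrix that is holomorphic at infinity, with a diagonal limit whose entries are distinct.

By Theorem 12.3 of [15], in each sector of opening less than $\pi$ such a system has a fundamental matrix equal to $1+O(1/Z)$ times the exponential of the integral of its diagonal. Cover the top of the closed half-strip by two such sectors, both containing the line $\mathrm{Re}\,\tau=\pi/2$. On this line $e^{i\Theta}$ decays and $e^{-i\Theta}$ grows, so the two first columns coincide. This defines $\mathbf Y^0$:
$$(A,B)\,e^{-i\Theta}\to(1,0)\qquad\text{as }\mathrm{Im}\,\tau\to\infty,\quad 0\le\mathrm{Re}\,\tau\le\pi .\tag{19}$$

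On the edges $\mathrm{Re}\,\tau=0,\pi$, the entries $H_{11},H_{22}$ are real and $H_{12}$ is imaginary. The equation of motion then shows that $\mathrm{Re}(uv^*)$ is constant along each edge, so it can be evaluated at infinity. There $p<0$, and $\Omega$ has phase $+i$ on the left edge and $-i$ on the right one. From (17) and (19), $\mathrm{Re}(uv^*)=\mp e^{-I_\pm}$, where $I_+$ and $I_-$ are the limits of $2\,\mathrm{Im}\,\Theta$ on the left and right edges. Whenever $\mathcal N>0$, we therefore have exactly
$$\sinh\beta_\pm^0=e^{-I_\pm}/\mathcal N .\tag{20}$$

To make $I_\pm$ explicit, let $G=-H_{11}(H_{12}/H_{11})'$. In terms of $z=\cos\tau$,
$$G(z)=\mu s(s\cos\theta-cz\sin\theta)+\frac{2\mu as^2\cos\theta\,(z^2-1)}{a+\mu(sz\cos\theta-c\sin\theta)^2}.\tag{21}$$
Differentiation gives $g=G/2\Omega+[\arctan(H_{12}/\Omega)]'$.

Integrate along the real axis and then up an edge, passing the zeros of $p$ and $Q$ on the inner side. The imaginary part of the arctangent is single-valued, and it vanishes at both ends, where $H_{12}/\Omega$ is real. The remaining differential $(\Omega/\omega+G/2\Omega)\,d\tau$ has only an integrable singularity. It is real on the real axis and above the turning point. Hence
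$$I_\pm=\int_0^{x_\pm}\left[\frac{2\sqrt{Q(z)}}\omega+\frac{G(z)}{\sqrt{Q(z)}}\right]_{z=\pm\cosh x}dx .\tag{22}$$
The first term is an action of Dykhne's type, and the second gives a geometric amplitude factor. Only the number $\mathcal N$ remains to be estimated.

### 4.3 Resonances of high order

Put $\chi=\mu/\lambda$ and suppose that
$$\lambda\ge2|\kappa|,\qquad \varepsilon\equiv\frac\omega\lambda\sqrt{1+\chi}\le\varepsilon_0,\qquad \delta\equiv\alpha\sqrt{1+\chi}\le\varepsilon_0 .\tag{23}$$
The small number $\varepsilon_0$, the constants $C$, and the constants implied by $O$, $\lesssim$ and $\asymp$ depend only on a positive lower bound for $\sin\theta$. In particular, the dipolar modulation $\chi$ need not be small. We shall use
$$pr'=\mu w_1'w_2+\mu w_1w_2'\Big(\frac{2\lambda}p-1\Big)=\mu s^2\cos\theta\Big(1-\frac{2\lambda\cos^2\tau}p\Big)+\mu cs\sin\theta\cos\tau\Big(\frac{2\lambda}p-1\Big).\tag{24}$$

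**The line $\tau=\pi/2+ix$.** Let $y=\sqrt\chi\,s\cosh x$, $\ell=(1+\chi+y^2)^{1/2}$ and $\Gamma=\max|f\pm ig|$. On this line
$$p=\lambda(1+y^2),\qquad \mathrm{Re}\,Q=Q_0+b^2\sinh^2x\gtrsim\lambda^2\ell^2,$$
$$|p'|\le2\lambda y^2,\qquad |(\Omega^2)'|\lesssim\lambda^2y\ell,\qquad |pr'|\lesssim\lambda\sqrt{1+\chi}\,y .$$
It follows that $\Gamma\lesssim\sqrt{1+\chi}\,y/\ell$ and $\mathrm{Re}\,\Theta'\gtrsim\lambda\ell/\omega$. Thus $\Gamma/\mathrm{Re}\,\Theta'\le C\varepsilon/\ell$.

For $R=B/A$, equations (18) give
$$\frac{d|R|}{dx}\ge2\,\mathrm{Re}\,\Theta'\,|R|-\Gamma(1+|R|^2),\qquad \Big|\frac d{dx}\ln(Ae^{-i\Theta})\Big|\le\Gamma|R| .\tag{25}$$
Consider the largest interval extending to $x=\infty$ on which $|R|<1$. If $|R|>C\varepsilon/\ell$ at a point of it, then $|R|$ increases from that point on, contrary to (19). So $|R|\le C\varepsilon/\ell$ there, and the interval is the whole half-line.

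Since $\int_0^\infty y\,\ell^{-2}dx\le\pi/\sqrt{1+\chi}$, the second inequality in (25) yields $A=1+O(\varepsilon)$ and $B=O(\varepsilon)$ at $\tau=\pi/2$.

Conversely, a solution obeying this bound on $R$ decays along the line, and is therefore a multiple of $\mathbf Y^0$. The bound survives limits in the parameters. Hence $R$ at $\tau=\pi/2$ depends continuously on them.

**The real interval $0\le\tau\le\pi$.** Here $\Omega\asymp\lambda(1+\chi|\mathbf w|^2)^{1/2}$, and $|\mathbf w'|\le s$. Together with (24) this gives
$$|f|\lesssim\frac{\sqrt\chi\,s}{(1+\chi s^2\sin^2\tau)^{1/2}},\qquad |g|\lesssim\frac{\chi(w_2^2+s|w_1|)}{(1+\chi|\mathbf w|^2)^{1/2}} .$$
Consequently $\Theta'\asymp\Omega/\omega$, and
$$\frac{\Gamma}{\Theta'}\lesssim\varepsilon,\qquad \int_0^\pi\frac{f^2}{\Theta'}d\tau\lesssim\varepsilon,\qquad \frac{g^2}{\Theta'}\lesssim\varepsilon\Big(1+\frac{s^2w_1^2}{|\mathbf w|^3}\Big).$$
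On $[0,\pi/2]$ put $w_0=w_1(0)$. Then $|w_1-w_0|\le s\sin^2\tau$, so that
$$\frac{s^2w_1^2}{|\mathbf w|^3}\lesssim\frac{s^2w_0^2}{(w_0^2+s^2\sin^2\tau)^{3/2}}+1 .$$
The integral of the right side is bounded uniformly. The same argument applies on $[\pi/2,\pi]$, and so $\int_0^\pi\Gamma^2/\Theta'\,d\tau\lesssim\varepsilon$.

Write the matrix of (18) as $i\Theta'\Sigma+\mathsf V$, and change variables by $1+\mathsf P$ with $\mathsf P=i\Sigma\mathsf V/2\Theta'=O(\varepsilon)$. The new matrix is
$$i\Theta'\Sigma+(1+\mathsf P)^{-1}(\mathsf{VP}-\mathsf P').$$
The real and imaginary parts of the entries of $\mathsf P$ are algebraic functions of $\tan(\tau/2)$ of bounded degree. They have a bounded number of intervals of monotonicity, so $\int\|\mathsf P'\|d\tau\lesssim\varepsilon$. The integral of $\|\mathsf{VP}\|$ has just been estimated. Since $\Theta$ is real, Gronwall's inequality gives
$$A=e^{i\Theta}[1+O(\varepsilon)],\qquad B=O(\varepsilon),\qquad \mathcal N=1+O(\varepsilon).\tag{26}$$
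At $\tau=0,\pi$ we have $r=0$. There $uv=-i(A^2-B^2)$ and $\mathrm{Re}(uv^*)=O(\varepsilon)$, so $\beta^0_\pm=O(\varepsilon)$.

**Damping.** By (17) and (26), $|\mathbf Y^0|^2\lesssim\mathrm{tr}\,\mathsf H/\Omega\lesssim\sqrt{1+\chi}$. Also $\eta_q\asymp\alpha(\lambda+\mu)$ and $\|\mathsf H_1\|\lesssim\alpha\eta_q$. Thus $d_\pm\lesssim\delta\eta_qT$ in (15).

For the phase, write $\mathbf Y=c_1\mathbf Y^0+c_2\mathbf Y^{0*}$. Variation of constants gives $|c_1-1|+|c_2|\le e^{d_\pm}-1$. When $\eta_qT\le1$, the phase in (11) therefore changes by $O(\delta\eta_qT)$. Combining these estimates with (20), we arrive at the following.

*Under the conditions (23), for every propagation direction, the criterion (13) holds with*
$$\beta_\pm=e^{-I_\pm}\,[1+O(\varepsilon)]+O(\delta\eta_qT).\tag{27}$$
*If also $\eta_qT\le1$, then $\omega_q$ is continuous in $\lambda$, and*
$$\omega_q=\frac1\pi\int_0^\pi\Big(\Omega+\frac{\omega G}{2\Omega}\Big)d\tau+O(\varepsilon\omega+\delta\eta_q).\tag{28}$$
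*In particular, with $\rho_*=(\omega/2\pi)(e^{-I_+}+e^{-I_-})$,*
$$\begin{aligned}\sigma_q&\le(1+C\varepsilon)\rho_*-(1-C\delta)\eta_q&&\text{for every mode},\\ \sigma_q&\ge(1-C\varepsilon)\rho_*-(1+C\delta)\eta_q&&\text{at every resonance of even order}.\end{aligned}\tag{29}$$

Each error in (29) is relative to one of the two competing rates. The bounds remain sharp however small these rates are.

## 5. Stability against all spin waves

### 5.1 Equatorial state: bounds without a small parameter

Let $\theta=\pi/2$, and assume only $\lambda>\max(0,\kappa)$. Now $a=\lambda-\kappa$. With $\xi=c\sqrt{\mu/a}$ and $\zeta=\sqrt{1+\xi^2}$,
$$Q=\zeta^2a\lambda+a\mu s^2(1-z^2),\qquad G=-\mu csz .$$
The geometric integral is elementary, and
$$I_\pm=\frac S\omega\mp\frac{\pi\xi}2,\qquad S=2\int_0^{x_+}\!\sqrt{\zeta^2a\lambda-a\mu s^2\sinh^2x}\;dx\ \ge\ \zeta S_0 .\tag{30}$$
Here $S_0$ is the value of $S$ at $c=0$. In terms of complete elliptic integrals,
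$$S_0(\lambda)=2\sqrt{(\lambda-\kappa)(\lambda+\mu)}\,[K(k)-E(k)]\ \ge\ \frac{\pi\lambda}2\sqrt{\frac{\lambda-\kappa}{\lambda+\mu}},\qquad k^2=\frac\lambda{\lambda+\mu}.\tag{31}$$

On the line $\tau=\pi/2+ix$, the frequency $\Omega=\sqrt{a\lambda(\zeta^2+y^2)}$ is real and increasing, while $f$ and $g$ are imaginary. Equations (18) give
$$\frac d{dx}\big(|A|^2-|B|^2\big)=-\frac{2\Omega}\omega\big(|A|^2+|B|^2\big).$$
Hence $(|A|^2-|B|^2)\,|e^{-i\Theta}|^2$ is nonincreasing, with limit 1. This proves that $|R|<1$ and $\mathcal N\ge1$.

For an upper bound, use the identity $4\Omega^2(f^2+g^2)=\Omega'^2-\det\mathsf H'$. Since $H_{11}$ is constant, it gives
$$\Gamma\le\frac{\zeta\,dy/dx}{2\sqrt{\zeta^2+y^2}}\le\frac\zeta2 .$$
Because $f$ and $g$ are imaginary, the first inequality in (25) holds with $1-|R|^2$ in place of $1+|R|^2$. The argument following (25) now yields
$$\frac{|R|}{1-|R|^2}\le\frac{\zeta\omega}{4\Omega}.\tag{32}$$
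Finally, $\ln\mathcal N\le2\int_0^\infty\Gamma|R|\,dx$. Evaluating the integral of these bounds, we obtain the following.

*For the equatorial state and every $\lambda>\max(0,\kappa)$,*
$$\sinh\beta^0_\pm=\frac{e^{-S/\omega\pm\pi\xi/2}}{\mathcal N},\qquad 0\le\ln\mathcal N\le\frac{\zeta\omega}{4\sqrt{a\lambda}}\arctan\frac{\zeta}{s\sqrt\chi}.\tag{33}$$
*Without damping, every even resonance in this range with $s>0$ is unstable. The odd ones are unstable exactly when $cs\ne0$.*

As a check, take $\kappa=0$ and $\mu\to0$, where averaging is exact to leading order. It gives $\rho_1=\mu|c|s/2$ and $\rho_2=\mu s^2/8$. These values correspond to $\mathcal N=e/2$ and $\mathcal N=e^2/2\pi$, within the bounds $e^{\pi/4}$ and $e^{\pi/8}$ of (33).

The damping correction can also be made explicit. For real $\tau$ let $\mathcal E=\mathbf Y^{0\dagger}\mathsf H\mathbf Y^0$. Then
$$|\mathcal E'|\le2\mu|\mathbf w\cdot\mathbf Y^0|\,|w_2'v|\le\sqrt\chi\,|w_2'|\,\mathcal E ,$$
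so $\mathcal E$ grows at most by the factor $e^{\sqrt\chi}$ over a quarter period. At $\tau=\pi/2$, equation (32) gives
$$\frac{\mathcal E}{\mathcal N}=2\Omega\,\frac{1+|R|^2}{1-|R|^2}\le2\Omega+\zeta\omega,\qquad 2\Omega\le a+\lambda+\mu .$$
Since $\|\mathsf H_1\|\le2\alpha\gamma$, equation (15) yields
$$d_\pm\le\tfrac12\delta_*\eta_qT,\qquad \delta_*=\alpha\,e^{\sqrt{\mu/\lambda}}\;\frac{a+\lambda+\mu+\omega\sqrt{1+\mu/a}}{\min(a,\lambda)}.\tag{34}$$

It remains to maximize over directions. Integrating the inequality $\tanh x\le x(1+2x^2/3)^{-1/2}$, valid for $x\ge0$, gives $\ln\cosh(\pi\xi/2)\le\pi^2(\zeta-1)/4$. By (30),
$$e^{-S/\omega}\cosh(\pi\xi/2)\le e^{-S_0/\omega}\qquad\text{whenever }S_0\ge\pi^2\omega/4 .$$
The damping is also least at $c=0$, where it equals
$$\eta_0(\lambda)=\frac{\alpha}{1+\alpha^2}\Big(\lambda-\frac\kappa2+\frac\mu4\Big).$$
For $S_0\ge\pi^2\omega/4$ and $\delta_*\le1$, equation (14) therefore gives, in every direction,
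$$\sigma_q\le\frac\omega\pi e^{-S_0/\omega}-(1-\delta_*)\,\eta_0 .\tag{35}$$
As $\lambda$ increases, $S_0$ and $\eta_0$ increase and $\delta_*$ decreases. A single test thus covers the whole spectrum.

*The equatorial state is stable against all spin waves if, at $\lambda=\lambda_0>\max(0,\kappa)$, one has $S_0\ge\pi^2\omega/4$ and the right side of (35) is negative.*

For example, take $\mu=4\pi$, $\alpha=0.01$, $\omega=0.8$ and $\kappa=0.1$, comparable to the values in [6]. At $\lambda=3$ the formulas give $S_0/\omega>2.5$, $\delta_*<0.55$ and $\pi\eta_0>0.19$. The state is therefore stable for all $\lambda_0\ge3$.

### 5.2 Threshold of the equatorial state

Let $\Lambda$ be the root of
$$\frac{\pi\alpha}{1+\alpha^2}\Big(\Lambda-\frac\kappa2+\frac\mu4\Big)=\omega\,e^{-S_0(\Lambda)/\omega}.\tag{36}$$
The left side increases and the right side decreases, so there is at most one root above $\max(0,\kappa)$. Suppose that $\Lambda\ge3|\kappa|$, and that $\varepsilon$ and $\delta$, evaluated at $\lambda=\Lambda$, are below a suitable absolute constant. At fixed $\omega,\mu,\kappa$ all this holds once $\alpha$ is small.

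Since $S_0/\sqrt a$ increases with $\lambda$, equation (31) gives
$$\frac{S_0}\omega>\frac1\varepsilon,\qquad \frac1\omega\frac{dS_0}{d\lambda}\ge\frac{S_0}{2a\omega}\ge\frac1{3\lambda\varepsilon}.$$
By Section 4.3, (35) remains valid with $\delta_*$ replaced by a constant multiple of $\delta$. Its right side is then negative for all $\lambda\ge\Lambda(1+C\varepsilon\delta)$, if $C$ is large enough.

For instability take $c=0$, and consider the interval of length $2\omega$ that ends at $\Lambda[1-C\varepsilon(\varepsilon+\delta)]$. On it $\eta_qT\le2e^{-1/\varepsilon}<1$ and $G=0$. Moreover $\partial\Omega/\partial\lambda=\mathrm{tr}\,\mathsf H/2\Omega\ge1$. By (28), $\omega_q$ increases by more than $\omega$ across the interval, and so passes through an even resonance. At that point the lower bound in (29) is positive if $C$ is large enough. With Section 3.3 we obtain the threshold.

*For every orientation of the anisotropy axis, the equatorial state $P_2$, which has $\lambda_0=\sqrt{h_{a\perp}^2-\alpha^2\omega^2}-N_\perp$, is*
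$$\begin{aligned}&\text{exponentially stable if}&&\lambda_0>\Lambda\,(1+C\varepsilon\delta),\\&\text{nonlinearly unstable if}&&\lambda_0<\Lambda\,[1-C\varepsilon(\varepsilon+\delta)]-2\omega ,\end{aligned}\tag{37}$$
*where $C$ is an absolute constant.*

Since $\omega\le\varepsilon\Lambda$, the threshold is $\Lambda[1+O(\varepsilon)]$, uniformly in $\omega/\mu$.

This uniformity covers slow pumping. Let $\kappa=0$ and $L_1=\ln(\omega/\alpha\mu)$, with $1\ll L_1\ll\mu/\omega$. Then $S_0\simeq\frac\pi2\lambda^{3/2}\mu^{-1/2}$, an exponent of the Landau–Zener kind familiar from broad parametric resonance [16]. Equation (36) gives
$$\Lambda\simeq\mu^{1/3}\,(2\omega L_1/\pi)^{2/3},$$
with $\varepsilon\asymp1/L_1$ and $\delta\to0$.

### 5.3 Arbitrary cone angle and weak damping

We now fix $\theta,\omega,\mu,\kappa$ and $N_\perp$, on which the constants may depend, and let $\lambda\to\infty$. Then $\varepsilon=O(1/\lambda)$ and $\delta=O(\alpha)$.

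The geometric part of (22) is bounded uniformly in the direction. Indeed $z_+\lesssim\sqrt\lambda/s$, so for $1\le z\le z_+$ we have $|G|\lesssim bz$ and $Q\ge b^2z(z_+-z)$. That part of $I_+$ is thus at most a constant times
$$\int_1^{z_+}\frac{dz}{\sqrt{(z_+-z)(z-1)}}=\pi .$$
The same holds for $I_-$.

In the action, treat the linear term of (16) by the inequality $\sqrt{\max(X-Y,0)}\ge\sqrt X-Y/\sqrt X$, valid for $X>0$, $Y\ge0$. With $k'^2=1-k^2=b^2/Q_0$, this gives
$$2\int_0^{x_\pm}\!\sqrt Q\,dx\ \ge\ 2\sqrt{Q_0}\,[K(k)-E(k)]-C|c|\sqrt\lambda ,$$
with equality at $c=0$. We use $\sqrt{Q_0}=\lambda+O(1)$ and the expansion
$$K-E=(1-k'^2/4)\ln(4/k')-1+O(k'^4\ln k').$$
The first term on the right becomes $\Psi(\lambda)+[\lambda+O(1)]\ln s^{-2}+O(\ln\lambda)$, where
$$\Psi(\lambda)=\lambda\ln\frac{16\lambda}{e^2\mu\sin^2\theta}.$$
Now $\ln s^{-2}\ge c^2$, and $\lambda c^2/2-C|c|\sqrt\lambda$ is bounded below. Therefore
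$$\rho_*\le\lambda^{C}e^{-\Psi/\omega}\ \text{ in all directions},\qquad \rho_*\ge\lambda^{-C}e^{-\Psi/\omega}\ \text{ for }c=0 .\tag{38}$$

Let $L=\ln(1/\alpha)$, and define $\Lambda_*$ by $\Psi(\Lambda_*)=\omega L$. We have $\eta_q\asymp\alpha\lambda$ and $d\Psi/d\lambda=\ln\lambda+O(1)$. A shift of $\lambda$ by a large constant $C_1$ therefore outweighs the powers of $\lambda$ in (38).

By (29), all modes with $\lambda\ge\Lambda_*+C_1$ decay. For $c=0$, equation (28) gives
$$\omega_q=\sqrt{Q_0}\,(1-k'^2/4)+O(1/\lambda)=\lambda-\kappa+\tfrac14(1+\cos^2\theta)(\mu+2\kappa)+O(1/\lambda).$$
The interval $[\Lambda_*-C_1-2\omega,\ \Lambda_*-C_1]$ thus contains an even resonance, and by (29) that mode grows. Solving for $\Lambda_*$ in terms of the Lambert function $W$ and using (4), we reach the weak-damping law.

*For small $\alpha$, the P-modes of cone angle $\theta$ with $\nu>0$ are exponentially stable for $h_{a\perp}>h_c+C$ and nonlinearly unstable for $h_{a\perp}<h_c-C$, where*
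$$h_c=\frac{\omega L\sin\theta}{W\!\left(\dfrac{16\,\omega L}{e^2\mu\sin^2\theta}\right)}\ \sim\ \omega\sin\theta\,\frac{\ln(1/\alpha)}{\ln\ln(1/\alpha)} .\tag{39}$$
*The constant $C$ is independent of $\alpha$ and of the orientation of the axis. Every P-mode with fixed $(\theta,\nu)$, including $P_3$ and $P_4$, is unstable once $\alpha$ is small enough.*

The resonances that set this threshold have order $n\sim2L/\ln L$. In a criterion limited to $n\le2$, the detuning grows with $\lambda$ while the coupling stays bounded. Such a criterion predicts a finite threshold as $\alpha\to0$, which (39) rules out.

The same expansions give the critical damping of each high resonance $n=2j$ at $c=0$. Expressed through $\omega_q$, the action is $2\omega_q\ln(4\omega_q/eb)+o(1)$. With $z=z_+\sqrt{1-t^2}$, the geometric part of (22) tends to
$$\int_0^1\frac{2\cos\theta\,dt}{1-t^2\cos^2\theta}=\ln\cot^2\frac\theta2 .$$
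Setting $\omega_q=j\omega$ in (29), we find that the resonant mode passes from growth to decay at
$$\alpha_{2j}=\frac{\tan^2(\theta/2)}{\pi j}\left(\frac{e^2\mu\sin^2\theta}{16\,j\omega}\right)^{j}\exp\!\Big[-\frac{(1+\cos^2\theta)(\mu+2\kappa)}{4\omega}\Big]\,[1+o(1)],\qquad j\to\infty .\tag{40}$$
The geometric factor $\tan^2(\theta/2)$ distinguishes the mirror states $\theta$ and $\pi-\theta$, such as $P_3$ and $P_4$. Their critical dampings at a given high order differ by the factor $\tan^4(\theta/2)$.

## 6. Conclusion

We have extended the generalized Suhl criterion from two averaged resonances to resonances of all orders. Its couplings are given by the integrals (22), with errors controlled uniformly in the propagation direction and in the dipolar strength. For the equatorial state the explicit bounds (33) and (34) reach down to the lowest orders.

Control of all the resonances determines the pump amplitude that protects a P-mode against the entire spin-wave spectrum. On the equator it follows from (36), whatever the orientation of the anisotropy axis. At any cone angle it diverges according to (39) as the damping vanishes. Since the divergence is very slow, a large reduction in damping calls for only a modest increase of the pump.

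The results have three limits.

- Away from the equator the couplings have been evaluated only under (23).
- The constants in (37) and (39) have not been calculated.
- The thresholds refer to the dipolar field (3).

For a film of thickness $d$ with the axis along its normal, the thickness-averaged field of [5] amounts to the replacements $\mu\to\mu(1-s_q)$ and $\kappa\to\kappa-\mu s_q$ in (6), where $s_q=(1-e^{-qd})/qd$. Our results for a single mode then apply unchanged, but the maximization over $q$ must be repeated. That problem, and the states reached once the instability develops, are left for future work.
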